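\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{defin}[thm]{Definition}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf An elementary proof of stability for the inverse\\[0.2cm]
Sturm-Liouville problem on a quantum tree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
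\end{center}

\vspace{0.5cm}

{\bf Abstract.} We consider the recovery of complex-valued potentials of the class $W_2^{-1}$ on a metric tree from characteristic functions. Bondarenko proved that this inverse problem is Lipschitz stable, uniformly on every ball of potentials. We give a short proof of this theorem in its full generality. Green's identity expresses the difference of two Weyl functions through the difference of the potentials, and the Paley-Wiener theorem turns this expression into a Volterra inequality. The same inequality yields local stability, with constants that depend only on a bound for the unperturbed potential.

\section{Introduction} \label{sec:intr}

The purpose of this paper is to give a simple proof of stability for the inverse Sturm-Liouville problem on a metric tree. On a finite interval, the recovery of a potential from two spectra goes back to Borg \cite{Borg46}. Uniform stability on an interval, including the case of distribution potentials, was established by Savchuk and Shkalikov \cite{SS10} and by Hryniv \cite{Hryn11}.

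For trees, uniqueness theorems were obtained by Belishev \cite{Bel04}, Brown and Weikard \cite{BW05}, and Yurko \cite{Yur05}. Yurko showed that it suffices to know the Weyl functions at all the boundary vertices but one, and he gave a reconstruction procedure based on the method of spectral mappings. Stability results are recent. Bondarenko treated a graph with a cycle in \cite{Bond25c}, and then proved uniform and local stability for an arbitrary tree with $W_2^{-1}$-potentials in \cite{Bond25}. For star-shaped graphs with equal edges and $L_2$-potentials, Chitorkin and Bondarenko \cite{CB26} obtained uniform stability with respect to discrete spectral data, and Kuznetsova \cite{Kuz26} with respect to the Weyl functions. All these stability proofs on graphs rely on spectral mappings and transformation operators.

To our knowledge, the proof in \cite{Bond25} is the only one available for an arbitrary tree. It has three parts. First, the kernels of the transformation operators are shown to be Lipschitz continuous in the potential, by estimating a recursively defined series term by term. Second, a reconstruction formula on a boundary edge is derived by contour integration for regular potentials and is extended to distributions by approximation. Third, the characteristic functions of a smaller tree are computed and estimated, so that the second part can be repeated. Local stability requires, in addition, the main equation of the method of spectral mappings and a sampling procedure.

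Our proof uses none of these steps. We apply Green's identity once, on the whole tree, to the Weyl solutions of the two problems. The resulting formula is triangular: a point of the tree at the distance $d$ from the observed vertex enters it with the factor $e^{2i\rho d}$. Hence the estimate on an edge involves only the edges that precede it, and the data never have to be transferred through a vertex. The only tools are Gronwall's inequality and the theorems of Plancherel and Paley-Wiener. No result of \cite{Bond25} is used. On the other hand, we do not obtain a reconstruction algorithm, which \cite{Bond25} does provide.

The ingredients of the argument have well-known predecessors. Products of solutions were used by Borg \cite{Borg46} and, for stability estimates on an interval, by Horv\'ath and Kiss \cite{HK10}. The closest in spirit is the proof of Simon's local uniqueness theorem \cite{Sim99} by Gesztesy and Simon \cite{GS00}, where the difference of two Weyl functions leads to a Volterra equation. The splitting of a solution into two waves and the use of Hardy spaces to express causality are familiar from layer stripping \cite{SWG96}. The order in which we treat the edges is that of \cite{Yur05}. Our contribution is to combine these ideas into an $L_2$-estimate on a tree that applies directly to complex distribution potentials.

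Sections~\ref{sec:prelim} and~\ref{sec:char} contain the notation and the definition of the characteristic functions. In Section~\ref{sec:main}, we state the results and explain the plan of the proof. In Section~\ref{sec:weyl}, we construct the Weyl solutions and derive the basic identity. Uniform stability is proved in Section~\ref{sec:uni}, and local stability in Section~\ref{sec:loc}.

\section{Preliminaries} \label{sec:prelim}

We adopt the setting of \cite{Bond25}. Let $G$ be a tree with vertices $\{v_j\}_1^{m+1}$ and edges $\{e_j\}_1^m$, $m \ge 1$. The root $v_{m+1}$ has degree one, and $e_j$ leads from $v_j$ to its parent $v_{p(j)}$, where $p(j) > j$. We identify $e_j$ with the segment $[0,T_j]$, the point $x = 0$ being $v_j$. Let $\partial G$ be the set of the vertices of degree one, and put $\partial G' := \partial G \setminus \{v_{m+1}\}$. The other vertices are called internal. By $g_j$ we denote the subtree formed by $v_j$ and its descendants. Note that $l < j$ for every edge $e_l$ of $g_j$.

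A potential is a vector $\sigma = \{\sigma_j\}_1^m$ of complex-valued functions $\sigma_j \in L_2(0,T_j)$. On the edges, we consider the equations
\begin{equation} \label{eqv}
-(y_j^{[1]})' - \sigma_j y_j^{[1]} - \sigma_j^2 y_j = \la y_j, \qquad y_j^{[1]} := y_j' - \sigma_j y_j, \qquad y_j, \, y_j^{[1]} \in AC[0,T_j].
\end{equation}
This is the regularized form of $-y_j'' + q_j y_j = \la y_j$ with $q_j = \sigma_j' \in W_2^{-1}(0,T_j)$. At each internal vertex $v$, we impose the matching conditions
\begin{equation} \label{mc}
y \text{ is continuous at } v, \qquad
\sum_{e_j \text{ ends at } v} y_j^{[1]}(T_j) = \sum_{e_l \text{ starts at } v} y_l^{[1]}(0).
\end{equation}
The Dirichlet and the Neumann conditions at a boundary vertex are $y = 0$ and $y^{[1]} = 0$, respectively. The problem $\mathcal L$ consists of \eqref{eqv}, \eqref{mc}, and the Dirichlet conditions on $\partial G$. For $v_k \in \partial G'$, the problem $\mathcal L_k$ differs from $\mathcal L$ by the Neumann condition at $v_k$.

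The following conventions are used below.
\begin{itemize}
\item $\la = \rho^2$, $b := |\partial G| \ge 2$, and $\mathbf T := T_1 + \dots + T_m$.
\item $\|\sigma_j\| := \|\sigma_j\|_{L_2(0,T_j)}$, $\|\sigma\|_{L_2(G)}^2 := \sum_j \|\sigma_j\|^2$, and $\mathcal B_\Omega := \{\sigma \colon \|\sigma\|_{L_2(G)} \le \Omega\}$.
\item A tilde marks the objects that correspond to a second potential $\tilde\sigma$, and $\hat\al := \al - \tilde\al$.
\item For $\tau \ge 1$, we put $\Pi := \{\rho \colon \im\rho \ge \tau\}$, $\ga := \mathbb R + i\tau$, and $\|F\|_\ga := \|F\|_{L_2(\ga)}$. The class $H^\infty$ consists of the functions that are bounded and continuous on $\Pi$ and analytic in its interior.
\item The tree is fixed. The letter $C$ stands for positive constants that depend only on $\Omega$ and on the tree. We write $f \asymp g$ if $C^{-1}|g| \le |f| \le C|g|$.
\end{itemize}

We need three classical facts (see \cite[Chapters 9 and 19]{Rud87} and \cite[Chapter VI]{Koo98}).

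\begin{prop} \label{prop:PW}
(i) If $e^{-2\tau x} f \in L_2(0,\infty)$, then
$$
\Bigl\| \int_0^\infty f(x) e^{2i\rho x}\,dx \Bigr\|_\ga = \sqrt{\pi}\, \| e^{-2\tau x} f \|_{L_2(0,\infty)}.
$$

(ii) Every $B \in H^\infty$ with $\|B\|_\ga < \infty$ is, on $\ga$, an integral of the form in (i).

(iii) If $F$ is an entire function of exponential type at most $\mathbf T$ and $F \in L_2(\mathbb R)$, then
$$
\|F\|_\ga \le e^{\tau \mathbf T} \|F\|_{L_2(\mathbb R)}, \qquad
|F(\rho)| \le \sqrt{\mathbf T/\pi}\; e^{\mathbf T |\im\rho|} \|F\|_{L_2(\mathbb R)}.
$$
\end{prop}

Part (i) is Plancherel's theorem, the integral being understood in the $L_2$-sense. In (ii), the function $B$ is the Poisson integral of its values on $\ga$, so it belongs to the Hardy class $H^2$, and the Paley-Wiener theorem for a half-plane applies. Part (iii) follows from the Paley-Wiener representation $F(\rho) = \int_{-\mathbf T}^{\mathbf T} f(t) e^{i\rho t}\,dt$ with $f \in L_2(-\mathbf T, \mathbf T)$.

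\section{Characteristic functions} \label{sec:char}

In this section, we recall the definition of the spectral data and note two of their elementary properties. Let $\vv_j(x,\la)$ and $S_j(x,\la)$ solve \eqref{eqv} with $\vv_j = S_j^{[1]} = 1$ and $\vv_j^{[1]} = S_j = 0$ at $x = 0$. These solutions are entire in $\la$, and
\begin{equation} \label{wron}
\vv_j S_j^{[1]} - \vv_j^{[1]} S_j \equiv 1.
\end{equation}

\begin{defin}[\cite{Bond19, Bond25}] \label{def:char}
Let a Dirichlet (D) or a Neumann (N) condition be given at each boundary vertex of a tree. For a single edge $e_j$, the characteristic function is
$$
S_j(T_j,\la), \qquad S_j^{[1]}(T_j,\la), \qquad \vv_j(T_j,\la), \qquad \vv_j^{[1]}(T_j,\la)
$$
for the conditions DD, DN, ND, NN, respectively, where the first letter refers to $x = 0$. A larger tree is cut at an internal vertex $u$ of degree $r$ into $r$ subtrees. If $\Delta_s^D$ and $\Delta_s^N$ are the characteristic functions of the $s$-th subtree with the conditions D and N at $u$, then the characteristic function of the tree is
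\begin{equation} \label{split}
\sum_{s=1}^r \Delta_s^N(\la) \prod_{n \ne s} \Delta_n^D(\la).
\end{equation}
\end{defin}

Unfolding the recursion gives a sum over all the ways to put N on one edge end at each internal vertex and D on the other ends there. Each summand is the product of the corresponding one-edge functions. In particular, the choice of $u$ is immaterial. We write $\Delta(\la)$ and $\Delta_k(\la)$ for the characteristic functions of $\mathcal L$ and $\mathcal L_k$.

\begin{lem} \label{lem:char}
(i) The functions $\Delta(\rho^2)$ and $\Delta_k(\rho^2)$ are entire in $\rho$, of exponential type at most $\mathbf T$.

(ii) If an edge $e_j$ is reversed and $\sigma_j(x)$ is replaced by $-\sigma_j(T_j - x)$, then \eqref{eqv} and \eqref{mc} keep their form and the characteristic functions do not change.
\end{lem}

\begin{proof}
(i) For $|\rho| \ge 1$, the vector $(y_j, y_j^{[1]}/\rho)$ solves a linear system whose matrix has norm at most $|\rho| + |\sigma_j| + |\sigma_j|^2$. By Gronwall's inequality, the one-edge functions are $O(|\rho| e^{T_j|\rho|})$. It remains to multiply these bounds.

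(ii) The function $y_j(T_j - x)$ solves the new equation, and its quasi-derivative is $-y_j^{[1]}(T_j - x)$. By \eqref{wron}, the reversal interchanges $\vv_j(T_j,\la)$ with $S_j^{[1]}(T_j,\la)$ and preserves $S_j(T_j,\la)$ and $\vv_j^{[1]}(T_j,\la)$. This agrees with the interchange of ND and DN.
\end{proof}

\section{Main results and proof strategy} \label{sec:main}

\begin{ip} \label{ip:main}
Recover $\sigma$ from $\Delta(\la)$ and the functions $\Delta_k(\la)$, $v_k \in \partial G'$.
\end{ip}

The distance between the data of two potentials is measured by
\begin{equation} \label{defde}
\de := \|\rho^{b-1} \hat\Delta(\rho^2)\|_{L_2(\mathbb R)} + \sum_{v_k \in \partial G'} \|\rho^{b-2} \hat\Delta_k(\rho^2)\|_{L_2(\mathbb R)}.
\end{equation}
Our main goal is a new proof of the following result, which is Theorem~4.2 of \cite{Bond25}.

\begin{thm} \label{thm:uni}
For every $\Omega > 0$, there is a constant $C$ such that all $\sigma, \tilde\sigma \in \mathcal B_\Omega$ satisfy
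\begin{equation} \label{estsi}
\|\hat\sigma_j\|_{L_2(0,T_j)} \le C\de, \qquad j = \overline{1,m}.
\end{equation}
\end{thm}

We work with the Weyl functions $M_k(\la) := -\Delta_k(\la)/\Delta(\la)$. Let us say that a vertex $v_k \in \partial G'$ lies \emph{below} an edge $e_j$ if the path from $v_k$ to the root contains $e_j$. Every edge has a vertex below it. The key step is the following estimate, which holds for boundary and internal edges alike.

\begin{thm} \label{thm:edge}
For every $\Omega > 0$, there are constants $\tau \ge 1$ and $C$ with the following property. Let $\sigma, \tilde\sigma \in \mathcal B_\Omega$, let $v_k$ lie below $e_j$, and let $d_j$ be the distance from $v_k$ to $v_j$. Then, for any $a \in [0,T_j]$ and $B \in H^\infty$,
\begin{equation} \label{edge}
\|\hat\sigma_j\|_{L_2(0,a)} \le C \Bigl( \bigl\| \rho^{-1} \hat M_k(\rho^2) + e^{2i\rho(d_j + a)} B(\rho) \bigr\|_\ga + \sum_{l < j} \|\hat\sigma_l\| \Bigr).
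\end{equation}
\end{thm}

Theorem~\ref{thm:uni} follows from the case $a = T_j$, $B = 0$ by induction on $j$. To prove \eqref{edge}, we write $\rho^{-1}\hat M_k$ as a sum of integrals over the edges. The integral over $e_j$ is a perturbed Fourier transform of $\hat\sigma_j$. The edges of $g_j$ produce the sum in \eqref{edge}. The contributions of all the other edges are orthogonal to the main term, and so need not be estimated.

The freedom in the choice of $B$ comes at no cost, and it allows us to remove the a priori bound on $\tilde\sigma$ when $\de$ is small.

\begin{thm} \label{thm:loc}
For every $\Omega > 0$, there are constants $\eps > 0$ and $C$ such that \eqref{estsi} holds for all $\sigma \in \mathcal B_\Omega$ and all $\tilde\sigma \in L_2(G)$ with $\de < \eps$.
\end{thm}

This contains Theorem~4.7 of \cite{Bond25}, in which $\eps$ and $C$ are allowed to depend on $\sigma$.

\section{Weyl solutions and Green's identity} \label{sec:weyl}

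In this section, we derive the formula for $\hat M_k$. We start with a single edge, omitting its index, and split a solution into an incident and a reflected wave:
\begin{equation} \label{UV}
y = e^{i\rho x}(U + V), \qquad y^{[1]} = i\rho e^{i\rho x}(U - V).
\end{equation}

\begin{lem} \label{lem:edge}
Let $\tau \ge 1$, $\|\sigma\|_{L_2(0,T)} \le \Omega$, $R \in H^\infty$, and $|R| \le 1$. Let $y$ be the solution of \eqref{eqv} with $U(T,\rho) = 1$ and $V(T,\rho) = R(\rho)$. Then $U(x,\cdot), V(x,\cdot) \in H^\infty$, and the remainder
$$
w(x,\rho) := |U(x,\rho) - 1| + |V(x,\rho) - R(\rho) e^{2i\rho(T-x)}|
$$
satisfies
\begin{equation} \label{estw}
\sup_{\rho \in \Pi} w(x,\rho) \le C_0 \tau^{-1/2}, \qquad \|w(x,\cdot)\|_\ga \le C_0, \qquad x \in [0,T],
\end{equation}
where $C_0$ depends only on $\Omega$ and $T$.
\end{lem}

\begin{proof}
In the variables \eqref{UV}, equation \eqref{eqv} reads
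$$
U' = \sigma V + \frac{i\sigma^2}{2\rho}(U + V), \qquad
V' = -2i\rho V + \sigma U - \frac{i\sigma^2}{2\rho}(U + V).
$$
Hence $U$ and $V$ are continuous on $\Pi$ and analytic in its interior, and
\begin{align*}
U(x) - 1 & = -\int_x^T \Bigl( \sigma V + \frac{i\sigma^2}{2\rho}(U + V) \Bigr) dt, \\
V(x) - R e^{2i\rho(T-x)} & = -\int_x^T e^{2i\rho(t-x)} \Bigl( \sigma U - \frac{i\sigma^2}{2\rho}(U + V) \Bigr) dt.
\end{align*}
Put $\beta := |\sigma| + |\sigma|^2$. Since $|U + V| \le 2 + w$ and $|\rho| \ge 1$, we get $w(x) \le h(x) + \int_x^T \beta w\,dt$, where
$$
h(x,\rho) := \Bigl| \int_x^T \sigma(t) e^{2i\rho(T-t)}\,dt \Bigr| + \Bigl| \int_x^T \sigma(t) e^{2i\rho(t-x)}\,dt \Bigr| + \frac{2\Omega^2}{|\rho|}.
$$
Gronwall's inequality gives
$$
w(x,\rho) \le h(x,\rho) + e^{\|\beta\|_{L_1}} \int_x^T \beta(t) h(t,\rho)\,dt, \qquad \|\beta\|_{L_1} \le \Omega\sqrt{T} + \Omega^2.
$$
We have $h \le (\Omega + 2\Omega^2)\tau^{-1/2}$ on $\Pi$ by the Cauchy-Schwarz inequality, and $\|h(x,\cdot)\|_\ga \le 2\sqrt\pi(\Omega + \Omega^2)$ by Proposition~\ref{prop:PW}(i). Together with Minkowski's integral inequality, this proves \eqref{estw}.
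\end{proof}

Now fix $v_k \in \partial G'$ and, using Lemma~\ref{lem:char}(ii), direct all the edges away from $v_k$. This changes neither the norms $\|\sigma_j\|$, $\|\hat\sigma_j\|$ nor the edges on the path from $v_k$ to the root. Let $d_j$ be the distance from $v_k$ to the start of $e_j$. Let $J(j)$ be the set of the indices of the edges that start at the end of $e_j$. We call $e_j$ terminal if $J(j) = \varnothing$; there are $b - 1$ terminal edges. Let $G_j$ be the subtree formed by $e_j$ and all the edges behind it, as seen from $v_k$.

\begin{lem} \label{lem:weyl}
There is $\tau \ge 1$, depending only on $\Omega$, such that, for all $\sigma \in \mathcal B_\Omega$,
\begin{equation} \label{estD}
\Delta(\rho^2) \asymp |\rho|^{1-b} e^{\mathbf T \im\rho}, \qquad |M_k(\rho^2)| \le 2|\rho|, \qquad \rho \in \Pi.
\end{equation}
Moreover, for $\rho \in \Pi$, the system \eqref{eqv}, \eqref{mc} has a solution $\Psi$ that vanishes on $\partial G \setminus \{v_k\}$, satisfies $\Psi_k(0) = 1$, $\Psi_k^{[1]}(0) = M_k(\rho^2)$, and has the form
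\begin{equation} \label{Psi}
\Psi_j(x,\rho) = \al_j(\rho) e^{i\rho d_j} y_j(x,\rho), \qquad \al_j \in H^\infty, \quad \al_j \asymp 1.
\end{equation}
Here $y_j$ is the solution from Lemma~\ref{lem:edge} on $e_j$ for some $R_j \in H^\infty$ with $|R_j| \le 1$.
\end{lem}

\begin{proof}
Choose $\tau$ so that $C_0 \tau^{-1/2} + e^{-2\tau T_j} \le 1/4$ on every edge. Then $|U_j(0) - 1| + |V_j(0)| \le 1/4$ for any admissible $R_j$. Therefore,
\begin{equation} \label{mu}
|y_j(0) - 1| \le \frac14, \qquad |\mu_j - 1| \le \frac23, \qquad \text{where} \quad \mu_j := \frac{y_j^{[1]}(0)}{i\rho\, y_j(0)} = 1 - \frac{2V_j(0)}{y_j(0)}.
\end{equation}

We define $R_j$ recursively, moving towards $v_k$. For a terminal edge, put $R_j := -1$, so that
\begin{equation} \label{end1}
y_j(T_j) = 0, \qquad y_j^{[1]}(T_j) = 2i\rho e^{i\rho T_j}.
\end{equation}
For any other edge, put $\nu_j := \sum_{l \in J(j)} \mu_l$ and $R_j := (1 - \nu_j)/(1 + \nu_j)$. By \eqref{mu}, $\re\nu_j > 0$ and $|\nu_j| \le 2m$. Thus $R_j$ is admissible, $1 + \nu_j \asymp 1$, and
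\begin{equation} \label{end2}
y_j(T_j) = \frac{2e^{i\rho T_j}}{1 + \nu_j}, \qquad y_j^{[1]}(T_j) = i\rho\,\nu_j\, y_j(T_j).
\end{equation}
Next, moving away from $v_k$, put
$$
\al_k := \frac{1}{y_k(0)}, \qquad \al_l := \frac{2\al_j}{(1 + \nu_j)\, y_l(0)}, \quad l \in J(j).
$$
By \eqref{mu}--\eqref{end2}, formula \eqref{Psi} defines a solution of \eqref{eqv}, \eqref{mc} that vanishes on $\partial G \setminus \{v_k\}$ and satisfies $\Psi_k(0) = 1$, $\Psi_k^{[1]}(0) = i\rho\mu_k$.

It remains to pass to the characteristic functions. Let $D_j$ and $N_j$ be those of $G_j$ with the conditions D and N at the start of $e_j$, and D at the other boundary vertices. In particular, $D_k = \Delta$ and $N_k = \Delta_k$. By Definition~\ref{def:char},
$$
D_j = S_j^{[1]}(T_j) P_j + S_j(T_j) Q_j, \qquad N_j = \vv_j^{[1]}(T_j) P_j + \vv_j(T_j) Q_j,
$$
where $(P_j, Q_j) = (0,1)$ for a terminal edge, and otherwise
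$$
P_j = \prod_{l \in J(j)} D_l, \qquad Q_j = \sum_{l \in J(j)} N_l \prod_{n \in J(j) \setminus \{l\}} D_n.
$$
In view of \eqref{wron}, the solution $Y_j := D_j\vv_j - N_j S_j$ has the Cauchy data $(D_j, -N_j)$ at $x = 0$ and $(P_j, -Q_j)$ at $x = T_j$.

We claim that $Y_j$ is a multiple of $y_j$, and hence $N_j = -i\rho\mu_j D_j$. For a terminal edge, \eqref{end1} gives $Y_j = -y_j/(2i\rho e^{i\rho T_j})$. For any other edge, the claim for $l \in J(j)$ implies $Q_j = -i\rho\nu_j P_j$, so \eqref{end2} gives $Y_j = P_j y_j / y_j(T_j)$. The claim follows by induction. Setting $x = 0$ in these two formulas, we obtain
$$
D_j \asymp |\rho|^{-1} e^{T_j \im\rho} \qquad \text{and} \qquad D_j \asymp e^{T_j \im\rho} \prod_{l \in J(j)} D_l,
$$
respectively. This yields the first estimate in \eqref{estD}. Finally, $M_k = -N_k/D_k = i\rho\mu_k$ and $|\mu_k| \le 2$.
\end{proof}

From now on, $\tau$ is the number given by Lemma~\ref{lem:weyl}.

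\begin{lem} \label{lem:green}
For $\sigma, \tilde\sigma \in \mathcal B_\Omega$ and $\rho \in \Pi$, we have
\begin{gather} \label{main}
\rho^{-1} \hat M_k(\rho^2) = \sum_{j=1}^m c_j(\rho) e^{2i\rho d_j} I_j(\rho), \qquad c_j \in H^\infty, \quad c_j \asymp 1, \\ \label{defI}
I_j(\rho) := \int_0^{T_j} \hat\sigma_j(x) \Bigl( e^{2i\rho x}\bigl(1 + K_j(x,\rho)\bigr) - R_j(\rho) \tilde R_j(\rho) e^{2i\rho(2T_j - x)} \Bigr) dx,
\end{gather}
where $K_j(x,\cdot) \in H^\infty$ for almost every $x$, and
\begin{equation} \label{estK}
\sup_{\rho \in \Pi} |K_j(x,\rho)| + \|K_j(x,\cdot)\|_\ga \le C\bigl(1 + |\sigma_j(x)| + |\tilde\sigma_j(x)|\bigr).
\end{equation}
Moreover, $I_j \in H^\infty$ and $\|I_j\|_\ga \le C\|\hat\sigma_j\|$.
\end{lem}

\begin{proof}
Put $W_j := \Psi_j^{[1]} \tilde\Psi_j - \Psi_j \tilde\Psi_j^{[1]}$. Equation \eqref{eqv} can be written as $(y_j^{[1]})' = -\sigma_j y_j' - \la y_j$, whence $W_j' = -\hat\sigma_j (\Psi_j \tilde\Psi_j)'$. The matching and the boundary conditions give $W_j(T_j) = \sum_{l \in J(j)} W_l(0)$, and $W_k(0) = \hat M_k$. Integrating and summing over the edges, we arrive at Green's identity
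$$
\hat M_k(\rho^2) = \sum_{j=1}^m \int_0^{T_j} \hat\sigma_j\, (\Psi_j \tilde\Psi_j)'\,dx.
$$
By \eqref{UV}, with the index $j$ omitted,
$$
(y\tilde y)' = 2i\rho e^{2i\rho x} \Bigl( U\tilde U - V\tilde V + \frac{\sigma + \tilde\sigma}{2i\rho}(U + V)(\tilde U + \tilde V) \Bigr).
$$
Define $K$ by writing the expression in the large brackets as $1 + K - R\tilde R e^{4i\rho(T-x)}$. Then \eqref{Psi} gives \eqref{main} with $c_j = 2i\al_j\tilde\al_j$. Since $U$, $V$, $\tilde U$, $\tilde V$ are bounded, we have
$$
|K| \le C\bigl( w + \tilde w + (|\sigma| + |\tilde\sigma|)\,|\rho|^{-1} \bigr),
$$
so \eqref{estK} follows from \eqref{estw}. In particular, $I_j \in H^\infty$. To estimate $\|I_j\|_\ga$, apply Minkowski's and the Cauchy-Schwarz inequalities to the term with $K_j$, and Proposition~\ref{prop:PW}(i) to the other two terms.
\end{proof}

\section{Uniform stability} \label{sec:uni}

In this section, we prove Theorems~\ref{thm:edge} and~\ref{thm:uni}. The next lemma disposes of the distant part of the tree.

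\begin{lem} \label{lem:orth}
For any $t > 0$, $f \in L_2(0,t)$, and $B \in H^\infty$,
$$
\sqrt\pi\, e^{-2\tau t} \|f\|_{L_2(0,t)} \le \Bigl\| \int_0^t f(x) e^{2i\rho x}\,dx + e^{2i\rho t} B(\rho) \Bigr\|_\ga.
$$
\end{lem}

\begin{proof}
We may assume that the right-hand side is finite, and so $\|B\|_\ga < \infty$. By Proposition~\ref{prop:PW}(ii), the function under the norm is the transform $\int_0^\infty f_1(x) e^{2i\rho x}\,dx$ of an extension $f_1$ of $f$ to $(0,\infty)$. Now apply Proposition~\ref{prop:PW}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Put $F := \rho^{-1}\hat M_k(\rho^2) + e^{2i\rho(d_j + a)} B$, and let $t \in (0,a]$. Since $v_k$ lies below $e_j$, every edge $e_l \ne e_j$ belongs either to $g_j$, and then $l < j$, or to $G_j$, and then $d_l \ge d_j + T_j$. Dividing \eqref{main} by $c_j e^{2i\rho d_j}$ and rearranging, we get
\begin{equation} \label{rearr}
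\int_0^t \hat\sigma_j e^{2i\rho x}\,dx + E_t
= \frac{e^{-2i\rho d_j}}{c_j} \Bigl( F - \sum_{e_l \subset g_j} c_l e^{2i\rho d_l} I_l \Bigr) - \int_0^t \hat\sigma_j e^{2i\rho x} K_j\,dx,
\end{equation}
where
\begin{align*}
E_t := {} & \int_t^{T_j} \hat\sigma_j e^{2i\rho x}(1 + K_j)\,dx - R_j\tilde R_j \int_0^{T_j} \hat\sigma_j e^{2i\rho(2T_j - x)}\,dx \\
& + \sum_{e_l \subset G_j,\ l \ne j} \frac{c_l}{c_j}\, e^{2i\rho(d_l - d_j)} I_l + \frac{e^{2i\rho a} B}{c_j}.
\end{align*}
All the exponentials displayed in $E_t$ have the form $e^{2i\rho s}$ with $s \ge t$. Hence $e^{-2i\rho t} E_t \in H^\infty$, and Lemma~\ref{lem:orth} applies to the left-hand side of \eqref{rearr}. We estimate the right-hand side on $\ga$ by Lemma~\ref{lem:green} and Minkowski's inequality. For $\phi(t) := \|\hat\sigma_j\|_{L_2(0,t)}$, this gives the Volterra inequality
\begin{equation} \label{volt}
\phi(t) \le A + \int_0^t \omega(x) |\hat\sigma_j(x)|\,dx, \qquad 0 \le t \le a,
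\end{equation}
where
$$
A := C\Bigl( \|F\|_\ga + \sum_{l < j} \|\hat\sigma_l\| \Bigr), \qquad \omega := C(1 + |\sigma_j| + |\tilde\sigma_j|), \qquad \|\omega\| \le C.
$$

Choose points $0 = t_0 < \dots < t_N = a$ such that $\|\omega\|_{L_2(t_{n-1},t_n)} \le 1/2$ and $N \le 1 + 4\|\omega\|^2$. By \eqref{volt} and the Cauchy-Schwarz inequality,
$$
\phi(t_n) \le A + \|\omega\|\,\phi(t_{n-1}) + \tfrac12 \phi(t_n).
$$
Thus $\phi(t_n) \le 2A + 2\|\omega\|\,\phi(t_{n-1})$. As $\phi(0) = 0$ and $N \le C$, we conclude that $\phi(a) \le CA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
We may assume that $\de < \infty$. Since $\hat M_k = -(\hat\Delta_k + M_k\hat\Delta)/\tilde\Delta$, the estimates \eqref{estD} imply
\begin{equation} \label{estM}
|\rho^{-1}\hat M_k(\rho^2)| \le C e^{-\mathbf T \im\rho} \bigl( |\rho^{b-2}\hat\Delta_k(\rho^2)| + |\rho^{b-1}\hat\Delta(\rho^2)| \bigr), \qquad \rho \in \Pi.
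\end{equation}
By Lemma~\ref{lem:char}(i), Proposition~\ref{prop:PW}(iii) applies to both functions in the brackets. Hence $\|\rho^{-1}\hat M_k(\rho^2)\|_\ga \le C\de$ for all $v_k \in \partial G'$. Theorem~\ref{thm:edge} with $a = T_j$ and $B = 0$ now gives
$$
\|\hat\sigma_j\| \le C\Bigl( \de + \sum_{l < j} \|\hat\sigma_l\| \Bigr), \qquad j = \overline{1,m},
$$
and \eqref{estsi} follows by induction on $j$.
\end{proof}

\section{Local stability} \label{sec:loc}

In this section, we show that a small $\de$ forces $\tilde\sigma$ into a fixed ball, where Theorem~\ref{thm:uni} is available.

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Take $\tau$ corresponding to the radius $\Omega + 1$. Proposition~\ref{prop:PW}(iii) and \eqref{estD} give $|\hat\Delta(\rho^2)| \le C\de\,|\Delta(\rho^2)|$ on $\Pi$. So, for a sufficiently small $\eps$, we have $|\tilde\Delta| \ge |\Delta|/2$ there, and \eqref{estM} remains valid. By Proposition~\ref{prop:PW}(iii) and \eqref{estD} again,
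\begin{equation} \label{locM}
\rho^{-1}\tilde M_k(\rho^2) \in H^\infty, \qquad \|\rho^{-1}\hat M_k(\rho^2)\|_\ga \le C\de, \qquad v_k \in \partial G'.
\end{equation}

Suppose that $\|\hat\sigma\|_{L_2(G)} > 1$. Then we can choose an index $n$ and a number $a_n \in (0,T_n]$ so that, with $a_j := T_j$ for $j < n$,
\begin{equation} \label{one}
\sum_{j=1}^n \|\hat\sigma_j\|_{L_2(0,a_j)}^2 = 1.
\end{equation}
Let $\check\sigma$ equal $\tilde\sigma$ on the intervals $(0,a_j) \subset e_j$, $j \le n$, and equal $\sigma$ elsewhere. Then $\check\sigma \in \mathcal B_{\Omega+1}$. For $j \le n$, take a vertex $v_k$ below $e_j$ and put
$$
B(\rho) := e^{-2i\rho(d_j + a_j)} \rho^{-1} \bigl( \check M_k(\rho^2) - \tilde M_k(\rho^2) \bigr),
$$
where $\check M_k$ is the Weyl function for $\check\sigma$.

Let us check that $B \in H^\infty$. By \eqref{estD} and \eqref{locM}, this function is analytic in $\Pi$ and bounded in every strip $\tau \le \im\rho \le \tau'$. Apply Lemma~\ref{lem:green} to the pair $\check\sigma$, $\tilde\sigma$ in a ball that contains both of them. This gives \eqref{main} in some half-plane $\im\rho \ge \tau'$. The two potentials coincide on $g_j$ and on $(0,a_j) \subset e_j$, so every nonzero term of \eqref{main} is $O(|e^{2i\rho(d_j + a_j)}|)$. Hence $B$ is bounded in this half-plane too. The bound depends on $\tilde\sigma$, but \eqref{edge} does not involve it.

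Now apply Theorem~\ref{thm:edge} to the pair $\sigma, \check\sigma \in \mathcal B_{\Omega+1}$ with $a = a_j$ and this $B$. The function under the norm $\|\cdot\|_\ga$ is exactly $\rho^{-1}(M_k - \tilde M_k)$, so \eqref{locM} yields
$$
\|\hat\sigma_j\|_{L_2(0,a_j)} \le C\Bigl( \de + \sum_{l < j} \|\hat\sigma_l\|_{L_2(0,a_l)} \Bigr), \qquad j = \overline{1,n}.
$$
Induction on $j$ and \eqref{one} give $1 \le C\de$, which is false if $\eps$ is small enough. Therefore $\tilde\sigma \in \mathcal B_{\Omega+1}$, and Theorem~\ref{thm:uni} completes the proof.
\end{proof}

\end{document}
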